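\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\Cart}{\mathcal C}

\begin{document}
\title[The realization problem for Hurwitz trees]
{The realization problem for Hurwitz trees of order $p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$. A lift
to characteristic zero of a cyclic action of order $p^n$ on $k[[z]]$ has
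a Hurwitz tree. It records the relative positions of the branch points,
together with depths and differential forms. Henrio proved that every
Hurwitz tree of order $p$ comes from a lift. The realization problem
asks whether this remains true for order $p^n$.

We answer this question for all $p$ and $n$. The Hurwitz trees of order
$p^n$ with first ramification jump $a$ are all realizable if and only if
$n=1$ or $(n,a)=(2,1)$. In the remaining cases, with one possible
exception for $p=2$, there is a Hurwitz tree whose underlying
combinatorial tree does not occur for any lift.

The negative answer comes from a new restriction on the branch points.
The positive answer is a special case of a theorem, valid for every $n$,
which extends a lift of order $p^{n-1}$ to a lift of order $p^n$ with a
prescribed tree.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

Fix an algebraically closed field $k$ of characteristic $p>0$, and let
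$R$ be a complete discrete valuation ring finite over $W(k)$. Consider
an $R$-automorphism $\sigma$ of $R[[Z]]$ of order $p^n$ whose reduction
still has order $p^n$. We call $\sigma$ a \emph{lift} of its reduction.
The ring of invariants is a power series ring $R[[T]]$, so $\sigma$
defines a cyclic cover of the open unit disc by another open disc. Let
$B_i$ be the set of branch points of the quotient cover of degree $p^i$.
If $u_1,\ldots,u_n$ are the upper ramification jumps of the reduction,
then $B_i$ has $u_i+1$ elements.

Every automorphism of $k[[z]]$ of order $p^n$ has a lift. This is the
Oort conjecture, proved by Green and Matignon for $n=2$ \cite{GM1} and
by Obus--Wewers and Pop in general \cite{OW,Pop}. A finer problem is to
say where the branch points of a lift can lie. They span a metric tree.
At each point of this tree, Kato's refined Swan conductor \cite{Kato}
attaches a depth and a differential form to each quotient of the cover.
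These data satisfy a list of local conditions. An object satisfying the
same conditions, given without reference to a cover, is called a
\emph{Hurwitz tree}. It is \emph{realizable} if it comes from a lift. We
recall the definition in Section~\ref{sec-trees}.

For $n=1$ the tree was studied by Green and Matignon \cite{GM2}, and
Henrio proved that every Hurwitz tree is realizable \cite{Henrio}. His
theorem was extended to groups with Sylow subgroup of order $p$ by Bouw,
Wewers and Zapponi, who used it to solve the lifting problem for these
groups \cite{BW,BWZ}. For covers of degree $p$ which need not be Galois,
see Brezner--Temkin \cite{BT} and Hippold \cite{Hippold}.

For larger groups, Hurwitz trees were introduced by Brewis and Wewers
\cite{BrW}, and differential forms were added by Brewis \cite{Brewis}.
In the cyclic case Wewers determined exactly which depths and forms can
occur at a single point of the tree \cite{Wewers}. Dang assembled these
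conditions into a definition of Hurwitz trees of order $p^n$
\cite{Dang1,Dang2}. For $n\geq2$ the trees have served as obstructions,
and as a guide to the construction of particular lifts. The lifting
theorems of \cite{OW} and of Kalita and Ray \cite{KR}, for instance,
place the branch points on trees chosen for the purpose. As far as we
know, it has remained open whether Henrio's theorem itself extends to
order $p^n$. We refer to \cite{Obus} for a survey of the subject.

\subsection{Main results}

The answer depends only on $n$ and on the first jump.

\begin{theorem}\label{thm-main}
Let $p$ be a prime, let $n\geq1$, and let $a$ be a positive integer
prime to $p$. Every Hurwitz tree of order $p^n$ with $u_1=a$ is
realizable if and only if $n=1$ or $(n,a)=(2,1)$.

If neither condition holds and $(p,a)\ne(2,3)$, then there is such a
Hurwitz tree whose shape is not the shape of any lift.
\end{theorem}

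The \emph{shape} is the rooted tree whose leaves are labelled by their
ramification indices. It forgets the lengths of the edges and the
differential forms. Thus the failure cannot be repaired by choosing
other lengths or other forms.

For order $p^2$ the failure is caused by the following restriction. It
concerns only the positions of the branch points.

\begin{theorem}\label{thm-restriction}
Consider a lift of order $p^2$ with first jump $a$. Suppose that
$0\in B_1$ and that the points of $B_1$ are mutually equidistant. Let
$b_1,\ldots,b_N$ be the points of $B_2\setminus B_1$ nearest to $0$, and
let $\rho$ have the same valuation as these points. Then the coefficient
of $t^i$ in
\[
 \prod_{j=1}^N\bigl(1-\overline{\rho/b_j}\;t\bigr)\in k[t]
\]
vanishes for $1\leq i\leq a-a/p$.
\end{theorem}

For example, let $p=3$ and normalize the valuation by $v(3)=1$. Take
three points of index $9$ whose differences have valuation $3/4$, and
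five points of index $3$ whose differences have valuation $9/40$. Let the
differences between the two groups have valuation $1/5$. This metric
tree carries a Hurwitz tree with jumps $(2,7)$. The polynomial in
Theorem~\ref{thm-restriction} is $(1-ct)^5$ with $c\ne0$, so no lift has
these branch points.

Our last result gives a sufficient condition for all $n$. The
\emph{truncation} of a tree of order $p^n$ is obtained by omitting its
last level.

\begin{theorem}\label{thm-extension}
Let $\cH$ be a Hurwitz tree of order $p^n$, where $n\geq2$ and
$0\in B_1$. Set $u=u_{n-1}$ and $r_c=1/((p-1)u)$. Suppose that
$v(b)>r_c$ for all $b\in B_{n-1}$, and that more than $p(u-1)+1$ points
$b\in B_n$ satisfy $v(b)\geq r_c$. Then every realization of the
truncation of $\cH$ is a quotient of a realization of $\cH$.
\end{theorem}

No condition is imposed on the part of the tree outside the disc
$v(T)\geq r_c$. We do not obtain a necessary and sufficient condition
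for an individual tree to be realizable.

To prove Theorem~\ref{thm-extension}, we write one system of polynomial
equations for all the new branch points. Its reduction can be solved one
vertex at a time, and we show that it has the expected dimension. At the
vertex of radius $r_c$ we use an idea of Kalita and Ray
\cite[Lemmas~3.4, 3.6 and~6.1]{KR}. The Cartier equation has finitely
many solutions for reasons of degree, and this finiteness can take the
place of a nonzero Jacobian. For Theorem~\ref{thm-restriction}, we
estimate a power sum of the points of $B_1$ twice. The cover of degree
$p$ forces it to be small, while the cover of degree $p^2$ determines
its leading term.

\section{Preliminaries}

\subsection{Cyclic covers and their reduction}

Let $K$ be an algebraic closure of the fraction field of $W(k)$, with
$v(p)=1$. The letter $R$ denotes the valuation ring of a finite
subextension, which we enlarge as needed. Set
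\[
 \beta=\frac1{p-1}\quad\text{and}\quad\alpha=p\beta=1+\beta .
\]
Fix compatible roots of unity $\zeta_{p^i}$, and a homomorphism
$s\mapsto\varpi_s$ from $\mathbb Q$ to $K^\times$ with
$\varpi_\beta=\zeta_p-1$. Then $v(\varpi_s)=s$.

Write $D[r]=\{v(T)\geq r\}$, $D(r)=\{v(T)>r\}$ and $D=D(0)$. By a
\emph{disc} we mean a set $\xi=\{v(T-x)\geq r_\xi\}$ with $x\in D$ and
$r_\xi$ a positive rational number. Its Gauss valuation is $v_\xi$. We
use $t$ both for the coordinate $(T-x)/\varpi_{r_\xi}$ and for its
reduction. The Gauss valuation of $D[0]$ is $v_0$.

For $A\in K(T)^\times$, let $\kappa_i(A)$ be the character of the Kummer
equation $Y^{p^i}=A$. Characters are written additively, with
$\kappa_{i+1}(A^p)=\kappa_i(A)$. We consider characters of order $p^n$
of the form
\begin{equation}\label{eq-kummer}
 \chi=\kappa_n(A),\qquad A=\prod_{b\in B_n}(T-b)^{e_b},
\end{equation}
where $B_n\subset D$, no $e_b$ is divisible by $p^n$, and
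$p^n\mid\sum e_b$. The quotient $\chi_i=\kappa_i(A)$ is branched on
$B_i=\{b\mid p^i\nmid e_b\}$.

Call $\chi$ \emph{good} if the normalization of $\PP^1_R$ in the cover
is smooth, and the group acts faithfully on its special fibre. The
inverse image of $D$ is then an open disc, and we obtain a lift. Every
lift arises in this way after a change of coordinate on $D$, by the
Katz--Gabber theorem and the local--global principle \cite{GM1,Obus}.
We therefore work with good characters from now on. We use two standard
facts, for which see \cite{GM1} and \cite[Section~5]{OW}.
\begin{enumerate}
\item[(G1)] The character $\chi$ is good if and only if it is unramified
at $v_0$ and its reduction has upper jumps $|B_i|-1$, $1\leq i\leq n$,
at $T=0$.
\item[(G2)] Let $v_0(F)\geq0$. Then $\kappa_1(1+\varpi_\alpha F)$ is
unramified at $v_0$, with reduction $y^p-y=\bar F$. If $0<s<\alpha$ and
$\bar F$ is not a $p$-th power, then $\kappa_1(1+\varpi_sF)$ has
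inseparable residue extension at $v_0$.
\end{enumerate}

We write $\Cart$ for the Cartier operator on $k(t)\,dt$. It satisfies
$\Cart(f^p\omega)=f\,\Cart(\omega)$, and sends $t^{j-1}dt$ to
$t^{j/p-1}dt$ if $p\mid j$ and to zero otherwise. Its kernel consists of
the exact forms. It fixes exactly the logarithmic forms $df/f$, which
are the forms with simple poles and residues in $\F_p$.

\subsection{Hurwitz trees}\label{sec-trees}

A metric tree of marked projective lines can be described by a finite
set of points in $D$. This gives a short form of the definition. Let
$B_1\subset\cdots\subset B_n$ be finite subsets of $D$ with
$|B_1|\geq2$, and let $c_1,\ldots,c_n\in R^\times$. Set
$Q_i=\prod_{b\in B_i}(T-b)$. For a disc $\xi$ meeting $B_i$, define
\begin{equation}\label{eq-data}
 \delta_i(\xi)=v_\xi(Q_i)-r_\xi
 \quad\text{and}\quad
 \omega_i(\xi)=\overline{\varpi_{\delta_i(\xi)}\,c_i\,dT/Q_i}
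 \ \in k(t)\,dt .
\end{equation}
Thus $\delta_i(\xi)>0$. As $r_\xi$ increases, $\delta_i$ has slope
$|B_i\cap\xi|-1$. The form $\omega_i(\xi)$ has no finite zero, and its
pole order at a point is the number of elements of $B_i$ reducing to
that point. Its leading coefficients at the two ends of an edge agree.
These are the usual compatibility conditions along the edges. If $\xi$
does not meet $B_i$, we put $\delta_i(\xi)=0$ and $\omega_i(\xi)=0$. We
also put $B_0=\emptyset$.

\begin{definition}\label{def-tree}
The collection $\cH=(B_i,c_i)_{1\leq i\leq n}$ is a \emph{Hurwitz tree
of order $p^n$} if the following conditions hold for each $i$ and on
each disc meeting $B_i$.
\begin{enumerate}
\item[(H1)] If $\delta_{i-1}>\beta$, then $\delta_i=\delta_{i-1}+1$ and
$\omega_i=-\omega_{i-1}$.
\item[(H2)] If $\delta_{i-1}\leq\beta$, then
$p\delta_{i-1}\leq\delta_i\leq\alpha$, and
\[
 \Cart(\omega_i)=
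 \begin{cases}
 0 & \text{if }p\delta_{i-1}<\delta_i<\alpha,\\
 \omega_i & \text{if }p\delta_{i-1}<\delta_i=\alpha,\\
 \omega_{i-1} & \text{if }p\delta_{i-1}=\delta_i<\alpha,\\
 \omega_i+\omega_{i-1} & \text{if }p\delta_{i-1}=\delta_i=\alpha.
 \end{cases}
\]
\end{enumerate}
The \emph{jumps} of $\cH$ are $u_i=|B_i|-1$. The points of
$B_n\setminus B_{n-1}$ are called \emph{new}.
\end{definition}

Let $b\mapsto b^*$ be a bijection from the points of one tree to those
of another, taking each $B_i$ onto $B_i^*$. It is an \emph{equivalence}
if $c_i^*/c_i$ and all the ratios $(b^*-b'^*)/(b-b')$ reduce to $1$. The
data \eqref{eq-data} then agree on corresponding discs. The two trees
have the same \emph{shape} if there is such a bijection which merely
preserves the subsets cut out by discs.

\begin{proposition}\label{prop-necessary}
Let $\chi$ be good. There are $c_i\in R^\times$ for which
\eqref{eq-data} gives the depth and the differential Swan conductor of
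$\chi_i$ on every disc meeting $B_i$. The collection $(B_i,c_i)$ is a
Hurwitz tree.
\end{proposition}

The slopes and the divisors of the forms are given in \cite{BrW} and
\cite[Section~5]{OW}. For the leading coefficients see
\cite{Dang1,Dang2}. Conditions (H1) and (H2) are
\cite[Theorem~4.3]{Wewers}. A Hurwitz tree is \emph{realizable} if it is
equivalent to the tree of a good character.

We note two consequences on very small discs about a point $b$. If
$b\in B_1$, then $\omega_1$ is a nonzero multiple of $dt/t$ and is not
exact. Hence $\delta_1=\alpha$, and (H1) gives
\begin{equation}\label{eq-derivative}
 v(Q_i'(b))=i+\beta\quad\text{for }b\in B_1\text{ and }1\leq i\leq n.
\end{equation}
If $b$ is new, then in the same way $\delta_n=\alpha$ and
$\omega_n=\rho_b\,dt/t$ for an integer $\rho_b$ prime to $p$. This is
the residue of $\omega_n(\xi)$ at $b$ on any disc $\xi$ where $b$ is
alone in its residue class. For the tree of \eqref{eq-kummer} we have
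\begin{equation}\label{eq-residue}
 e_b\equiv p^{n-1}\rho_b\pmod{p^n},
\end{equation}
since $\chi$ agrees with $\kappa_n((T-b)^{e_b})$ near $b$, and
$\kappa_1(t^e)$ has differential $e\,dt/t$.

\subsection{Two lifting statements}

The first statement is the familiar principle that an intersection of
the expected dimension lifts.

\begin{lemma}\label{lem-lift}
Let $F_1,\ldots,F_\mu\in R[X_1,\ldots,X_\nu]$. Suppose that their
reductions vanish at $\bar x\in k^\nu$, and define a set of dimension at
most $\nu-\mu$ near $\bar x$. After enlarging $R$, they have a common
zero in $R^\nu$ reducing to $\bar x$.
\end{lemma}

\begin{proof}
By adding equations we may assume that $\mu=\nu$ and that $\bar x$ is
isolated. The completion of $R[X]/(F)$ at $\bar x$ is then finite over
$R$. It has dimension at least one by Krull's theorem. Its quotient by a
suitable minimal prime is therefore a domain which is finite and flat
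over $R$. The normalization of this domain is the required ring.
\end{proof}

\begin{proposition}[Obus--Wewers {\cite[Theorem~3.4(i) and its proof]{OW}}]
\label{prop-minimal}
Let $\chi'$ be a good character of order $p^{n-1}>1$ with last jump $u$.
Suppose that $0\in B_1$ and that all branch points lie in $D(\beta/u)$.
Then $\chi'$ is the quotient of a good character $\chi^{\min}$ of order
$p^n$ with last jump $pu$.
\end{proposition}

Theorem~\ref{thm-main} uses only the case $n=2$, $u=1$, which already
follows from \cite{GM1}. Indeed, take any good character with jumps
$(1,p)$. By \eqref{eq-derivative}, an affine automorphism of $D$ takes
its two points of index $p^2$ to the branch points of $\chi'$. A
multiple of the resulting character has quotient $\chi'$.

\section{The critical disc}\label{sec-critical}

Let $\cH$ be a Hurwitz tree of order $p^n$ with $n\geq2$. Set
$u=u_{n-1}$ and $r_c=\beta/u$. In this section we assume that
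\begin{equation}\label{eq-hypothesis}
 0\in B_1\quad\text{and}\quad B_{n-1}\subset D(r_c).
\end{equation}
We call $D[r_c]$ the \emph{critical disc}, and set
$m_c=|B_n\cap D[r_c]|-1$. On this disc $\delta_{n-1}=\beta$, so (H2)
gives $\delta_n=\alpha$ and
\begin{equation}\label{eq-cartier}
 \Cart(\omega_n)-\omega_n=\omega_{n-1}=c\,\frac{dt}{t^{u+1}}
\end{equation}
for some $c\in k^\times$.

\begin{lemma}\label{lem-critical}
Every new point $b$ satisfies $v(b)\leq r_c$. Those with $v(b)=r_c$ lie
in distinct residue classes of the critical disc. Moreover, one of the
following holds.
\begin{enumerate}
\item $m_c=u_n=pu$.
\item $m_c<pu<u_n$, and $p\delta_{n-1}<\delta_n<\alpha$ on $D[r]$ for
all $0<r<r_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $D[r]$ with $r$ slightly larger than $r_c$, condition (H1) gives
$\omega_n=-\omega_{n-1}$. Comparing pole orders shows that $D(r_c)$
contains no new point. The right side of \eqref{eq-cartier} is regular
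away from zero, and $\Cart$ lowers the order of a multiple pole. Hence
the nonzero poles of $\omega_n$ on the critical disc are simple.

On $[0,r_c]$, the function $\delta_n(D[r])=\sum_{b\in B_n}\min\{r,v(b)\}-r$
is concave and strictly increasing. It agrees with
$p\delta_{n-1}=pur$ at both ends. Its first slope is $u_n$ and its last
slope is $m_c$. It is either linear or lies strictly above its chord,
which gives the two cases.
\end{proof}

The next argument is that of \cite[Lemma~3.4]{KR}, where it is given for
even polynomials and $u<p$.

\begin{lemma}\label{lem-finite}
Fix $c,C\in k^\times$ and $N\geq0$. There are only finitely many
polynomials $f=1+f_1t+\cdots+f_Nt^N$ for which
$\omega=C\,dt/(t^{u+1}f)$ satisfies
$\Cart(\omega)-\omega=c\,dt/t^{u+1}$.
\end{lemma}

\begin{proof}
Put $g=t^{u+1}f$. Multiplication by $g$ turns the equation into
$\Cart(Cg^{p-1}dt)=(C+cf)\,dt$. Thus for $1\leq i\leq N$, the element
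$(cf_i)^p$ is the coefficient of $t^{pi+p-1}$ in $Cg^{p-1}$. This
expresses $f_i^p$ as a polynomial of degree less than $p$ in
$f_1,\ldots,f_N$. The algebra defined by these relations has dimension
at most $p^N$ over $k$.
\end{proof}

\section{Moving the new branch points}\label{sec-moving}

In this section we prove the following form of
Theorem~\ref{thm-extension}. The case $n=1$ is Henrio's theorem. We
include it because it requires no further work.

\begin{proposition}\label{prop-realize}
Every Hurwitz tree of order $p$ is realizable. Let $\cH$ be a Hurwitz
tree of order $p^n$, $n\geq2$, which satisfies \eqref{eq-hypothesis} and
$m_c>p(u-1)$. If the truncation of $\cH$ is the tree of a good character
$\chi'$, then $\cH$ is realized by a good character with quotient
$\chi'$.
\end{proposition}

We treat both assertions together, and assume $0\in B_1$. For $n\geq2$,
choose $\chi^{\min}$ by Proposition~\ref{prop-minimal}. For $n=1$, put
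$\chi^{\min}=0$. We look for a character of the form
$\chi^{\min}+\kappa_1(U)$. Write $\delta$ and $\omega$ for $\delta_n$
and $\omega_n$.

\subsection{The vertices}

A \emph{vertex} is the smallest disc containing two given points, chosen
among $0$ and the new points. For $n\geq2$ the critical disc also counts
as a vertex. The \emph{children} of a vertex are the maximal vertices
properly contained in it. By (H2) and Lemma~\ref{lem-critical}, there
are three kinds of vertices.
\begin{enumerate}
\item The critical disc, which has no children.
\item \emph{Logarithmic} vertices, where $\delta=\alpha$ and $\omega$ is
logarithmic. The poles are simple, so these have no children either.
\item \emph{Exact} vertices, where $\delta<\alpha$ and $\omega$ is
exact. No pole is simple. Hence the points of $B_n$ in each residue
class lie in a single child.
\end{enumerate}
For a vertex $\xi$, set
\[
 m_\xi=|B_n\cap\xi|-1,\qquad
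 \epsilon_\xi=\varpi_{\alpha-\delta(\xi)},\qquad
 m_\xi^*=\begin{cases}m_\xi-1&\text{if }0\in\xi,\\
 m_\xi&\text{if }0\notin\xi.\end{cases}
\]
Let $C_\xi t^{-m_\xi-1}dt$ be the leading term of $\omega(\xi)$ at
infinity. This term is the form $\omega$ on a slightly larger disc,
where it is exact. Hence $p\nmid m_\xi$. The only exception is case (1)
of Lemma~\ref{lem-critical}, in which the critical disc is the only
vertex.

Choose a centre $x_\xi\in B_n\cap\xi$ for each vertex. We take $x_\xi=0$
if $0\in\xi$, and we let each exact vertex share its centre with one of
its children, called \emph{central}. For a child $\eta$ of $\xi$, write
$x_\eta=x_\xi+\varpi_{r_\xi}s_\eta$ and $\ell_\eta=r_\eta-r_\xi$. By
\eqref{eq-data},
\begin{equation}\label{eq-edge}
 \epsilon_\xi=\epsilon_\eta\varpi_{m_\eta\ell_\eta},
\end{equation}
and the leading term of $\omega(\xi)$ at $\bar s_\eta$ is
$C_\eta(t-\bar s_\eta)^{-m_\eta-1}dt$. For a point $b$ of a vertex $\xi$
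without children, write $b=x_\xi+\varpi_{r_\xi}s_b$. Changing the nonzero
$s_\eta$, and the nonzero $s_b$ of the new points, within their residue
classes replaces $\cH$ by an equivalent tree with the same $B_{n-1}$.

\subsection{The equations}

To each vertex $\xi$ we attach some unknowns, each with an initial value
in $k$, and a formal series
\[
 U_\xi=1+\epsilon_\xi\sum_{j\geq1}\Phi_{\xi,j}\,t^{-j}.
\]
The $\Phi_{\xi,j}$ will be polynomials over $R$ in the unknowns attached
to $\xi$ and to the vertices inside it. We arrange that, at the initial
values,
\begin{equation}\label{eq-initial}
 \bar\Phi_{\xi,j}=0\ \text{ for }j<m_\xi,
 \qquad
 \bar\Phi_{\xi,m_\xi}=-C_\xi/m_\xi\ \text{ if }p\nmid m_\xi .
\end{equation}
The initial value of a position $s_b$ or $s_\eta$ is always its
reduction in $\cH$.

Suppose first that $\xi$ is logarithmic. The unknowns are the $m_\xi$
positions $s_b$ with $b\ne x_\xi$. Put
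\begin{equation}\label{eq-logvertex}
 U_\xi=H^{-p}\prod_b(1-s_b/t)^{\rho_b},
\end{equation}
where $H\in1+t^{-1}R[t^{-1}]$ is fixed as follows. At the initial values
the product has logarithmic derivative $\omega(\xi)$. It is therefore a
$p$-th power modulo $t^{-m_\xi}$, and we let $H$ lift a $p$-th root.
Then \eqref{eq-initial} holds.

Suppose next that $\xi$ is the critical disc. By
Lemma~\ref{lem-critical}, all new points $b'$ of $\chi^{\min}$ have
valuation $r_c$. Let $\omega^{\min}$ be the differential of
$\chi^{\min}$ on $\xi$, and let $\rho'_{b'}$ be its residues. Put
\begin{equation}\label{eq-critvertex}
 U_\xi=\Bigl(1+\sum_{i=1}^{u-1}h_it^{-i}\Bigr)^{-p}
 \prod_b(1-s_b/t)^{\rho_b}\prod_{b'}(1-s_{b'}/t)^{-\rho'_{b'}},
\end{equation}
where $b$ runs over the $m_c-u$ new points of $\cH$ in $\xi$. The
unknowns are the $s_b$ and the $h_i$. The $s_{b'}$ are constants. Both
$\omega(\xi)$ and $\omega^{\min}$ satisfy \eqref{eq-cartier}, so their
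difference is logarithmic. Comparing residues at the nonzero points
shows that it equals $d\bar U_\xi/\bar U_\xi$ at the initial positions.
Now $\omega^{\min}=O(t^{-pu-1})\,dt$ at infinity, and
$p(u-1)<m_c\leq pu$. Thus we can choose the initial values of the $h_i$
so that \eqref{eq-initial} holds.

Finally suppose that $\xi$ is exact. The unknowns are the positions
$s_\eta$ of the noncentral children, elements $h_i$ for $0<pi<m_\xi$,
and elements $y_{\eta,j}$ for each child $\eta$ and each
$1\leq j\leq m_\eta^*$ prime to $p$. Put $y_{\eta,j}=0$ if $p\mid j$,
and set
\begin{align}
 F_\eta&=\sum_{j\leq m_\eta^*}\frac{y_{\eta,j}}{(t-s_\eta)^j}
 +\sum_{j>m_\eta^*}
 \frac{\varpi_{(j-m_\eta)\ell_\eta}\Phi_{\eta,j}}{(t-s_\eta)^j},
 \notag\\
 U_\xi&=\Bigl(1+\varpi_{(\alpha-\delta(\xi))/p}\sum_ih_it^{-i}\Bigr)^{-p}
 \prod_\eta(1+\epsilon_\xi F_\eta).\label{eq-exactvertex}
\end{align}
Since $0<v(\epsilon_\xi)<\alpha$, we have
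$1+v(\epsilon_\xi)/p>v(\epsilon_\xi)$. Hence the $\Phi_{\xi,j}$ are
integral, and
\begin{equation}\label{eq-reduced}
 \sum_j\bar\Phi_{\xi,j}t^{-j}=\sum_\eta\bar F_\eta-\sum_ih_i^pt^{-pi}.
\end{equation}
Choose the initial values of the $y_{\eta,j}$ so that $d\bar F_\eta$ is
the principal part of $\omega(\xi)$ at $\bar s_\eta$. This is possible
because $\omega(\xi)$ is exact. If $0\in\eta$, the leading coefficient
of $\bar F_\eta$ is not an unknown, but it has the correct value by
\eqref{eq-initial} for $\eta$. Then $\sum_\eta\bar F_\eta$ is a
primitive of $\omega(\xi)$. Choosing the initial values of the $h_i$ to
remove its terms $t^{-pi}$ with $pi<m_\xi$ gives \eqref{eq-initial}.

We impose the equations
\begin{equation}\label{eq-system}
 \Phi_{\xi,j}=\varpi_{(m_\xi-j)\ell_\xi}\,y_{\xi,j}
 \quad\text{for every vertex $\xi$ and }1\leq j\leq m_\xi^* .
\end{equation}
For the largest vertex the right side is taken to be zero. By
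\eqref{eq-initial}, the initial values solve the reduction of this
system.

\begin{lemma}\label{lem-system}
After enlarging $R$, the system \eqref{eq-system} has a solution in $R$
reducing to the initial values.
\end{lemma}

\begin{proof}
We verify the hypothesis of Lemma~\ref{lem-lift}. List first the
vertices containing $0$, from the smallest to the largest. Then list the
others, each after its parent. If $0\in\xi$, the reduced equations at
$\xi$ involve only unknowns attached to $\xi$ and to smaller vertices
containing $0$. If $0\notin\xi$, they involve only those attached to
$\xi$ and the unknown $y_{\xi,m_\xi}$ of its parent. So the reduced
system is triangular. By the inequality for the dimension of a fibre, it
suffices to fix the earlier unknowns at their initial values and to show
that the $m_\xi^*$ equations at $\xi$ define a set of codimension
$m_\xi^*$ near the initial point.

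We use the following remark. Let $L$ be the space of rational functions
which vanish at infinity and whose poles are bounded by a given finite
divisor of degree $m$. It has dimension $m$, and a nonzero element has
at most $m$ zeros. Hence the coefficients of $t^{-1},\ldots,t^{-m}$ at
infinity give an isomorphism $L\to k^m$.

At a logarithmic vertex, the logarithmic partial derivatives of
$\bar U_\xi$ are $-\rho_b/(t-\bar s_b)$. They span such a space with
$m=m_\xi$. The equations therefore have independent differentials.

At an exact vertex, allow a pole of order $m_\eta+1$ at each noncentral
child and a pole of order $m_\eta^*$ at the central child. This divisor
has degree $m_\xi^*$. The partial derivative of $\bar F_\eta$ with
respect to $y_{\eta,j}$ is $(t-\bar s_\eta)^{-j}$. Its partial
derivative with respect to $s_\eta$ has a pole of order exactly
$m_\eta+1$, since $p\nmid m_\eta$. These functions span $L$ together
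with the functions $(t-\bar s_\eta)^{-j}\in L$ for which $p\mid j$. The
latter contribute only exponents divisible by $p$ at infinity. By
\eqref{eq-reduced}, the equations with $p\nmid j$ therefore have
independent differentials, and they do not involve the $h_i$. The
remaining equations determine each $h_i^p$ from the other unknowns. The
codimension is thus $m_\xi^*$.

At the critical disc there are $m_c-1$ equations and
$(m_c-u)+(u-1)=m_c-1$ unknowns. We show that there are finitely many
solutions with the $s_b$ distinct and nonzero. For such a solution
$\bar U_\xi=1+O(t^{-m_c})$. Consider
\[
 \omega'=\omega^{\min}+d\bar U_\xi/\bar U_\xi .
\]
It satisfies \eqref{eq-cartier} and is $O(t^{-m_c-1})\,dt$ at infinity.
Its nonzero poles are the simple poles $s_b$. At zero it has the same
leading term $C\,t^{-u-1}dt$ as $\omega^{\min}$. It follows that
\[
 \omega'=\frac{C\,dt}{t^{u+1}\prod_b(1-t/s_b)} .
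\]
By Lemma~\ref{lem-finite}, there are finitely many possibilities for the
$s_b$. The equations then determine the $h_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-realize}]
Take a solution from Lemma~\ref{lem-system} and move the new points to
the positions it prescribes. By \eqref{eq-edge} and \eqref{eq-system},
the factor $1+\epsilon_\xi F_\eta$ in \eqref{eq-exactvertex} is now
$U_\eta$, written in the coordinate of $\xi$. By induction each $U_\xi$
is the expansion of a rational function of $T$. Let $U$ be the function
attached to the largest vertex. Up to a $p$-th power, it is the product
of the functions \eqref{eq-logvertex} and \eqref{eq-critvertex}.

Set $\chi=\chi^{\min}+\kappa_1(U)$. For $n\geq2$ its quotient is
$\chi'$. By \eqref{eq-residue}, the new branch points of $\chi^{\min}$
have been cancelled. At each moved new point $b$, the Kummer exponent of
$\chi$ is $p^{n-1}\rho_b$ modulo $p^n$. This holds also at the centre of
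a logarithmic vertex, since the residues on that vertex have sum zero.
Thus $\chi$ has the required branch points.

At the largest vertex we have $m_\xi=u_n$ and $\delta(\xi)=u_nr_\xi$.
Hence $\epsilon_\xi t^{-u_n}=\varpi_\alpha T^{-u_n}$, and
\eqref{eq-system} gives
\[
 U=1+\varpi_\alpha F,\qquad v_0(F)\geq0,\qquad
 \bar F=\bar\Phi_{\xi,u_n}T^{-u_n}.
\]
By (G2), the character $\chi$ is unramified at $v_0$. Its reduction is
the sum of the reduction of $\chi^{\min}$ and the character of
$y^p-y=\bar F$. If $n=1$ or $u_n>pu$, then $p\nmid u_n$ and
$\bar F\ne0$ by \eqref{eq-initial}, so the last jump is $u_n$. If
$u_n=pu$, the second summand has jump at most $u$, so the last jump is
again $u_n$. By (G1), the character $\chi$ is good.

The tree of $\chi$ has the same residues $\rho_b$ as $\cH$ by
\eqref{eq-residue}. Any one of them determines the reduction of $c_n$.
The two trees are therefore equivalent.
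\end{proof}

\section{Power sums of the branch points}\label{sec-sums}

We now turn to restrictions on good characters. Let $\chi$ be good, in
the form \eqref{eq-kummer}, and define the polynomial $P$ by
\begin{equation}\label{eq-P}
 \frac{A'}{A}=\sum_{b\in B_n}\frac{e_b}{T-b}=\frac{P}{Q_n}.
\end{equation}
The first lemma uses Dwork's computation of a small radius of
convergence. The connection between such radii and the lifting problem
is explained by Kedlaya \cite{Kedlaya}.

\begin{lemma}\label{lem-radius}
If $\xi$ meets $B_n$ and $\delta_n(\xi)\geq\beta$, then
$v_\xi(P)\geq n+\beta$.
\end{lemma}

\begin{proof}
We first show that the cover has a section over the open disc
$v(T-x)>v(Q_n(x))$, for every $x\in D\setminus B_n$. Let $Z$ be a
coordinate on the inverse image of $D$, and let $z$ lie above $x$. Let
$z'$ run over the ramification points, with indices $e(z')$. For
$\gamma\ne1$ in the Galois group, the series $\gamma(Z)-Z$ has nonzero
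reduction. Its zeros are the fixed points of $\gamma$, and they are
simple. By Weierstrass preparation,
\[
 v(\gamma z-z)=\sum_{\gamma z'=z'}v(z-z')\leq w,
 \quad\text{where }w=\sum_{z'}v(z-z').
\]
Likewise $T-x$ is a unit times $\prod_\gamma(Z-\gamma z)$, and $Q_n$ is
a unit times $\prod_{z'}(Z-z')^{e(z')}$. So $T$ maps the disc
$v(Z-z)>w$ isomorphically onto the disc on which $v(T-x)$ exceeds
\[
 w+\sum_{\gamma\ne1}v(\gamma z-z)=\sum_{z'}e(z')\,v(z-z')=v(Q_n(x)).
\]
Thus the Taylor series of $Y=A^{1/p^n}$ at $x$ converges on this disc.

Set $g=Y'/Y=P/(p^nQ_n)$. If $v_\xi(g)\geq-r_\xi$, then
$v_\xi(P)\geq n+\delta_n(\xi)$ and we are done. Suppose that
$v_\xi(g)<-r_\xi$. Write $Y^{(j)}=g_jY$, so that $g_{j+1}=g_j'+gg_j$.
Differentiation lowers $v_\xi$ by at most $r_\xi$. By induction
$v_\xi(g_j/g^j-1)>0$ for all $j$. Choose $x\in\xi$ in a residue class
containing no zero or pole of $g$. Then $v(g_j(x))=j\,v_\xi(g)$ and
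$v(Q_n(x))=v_\xi(Q_n)$. Since $v(j!)/j$ tends to $\beta$, the
convergence just proved gives $v_\xi(g)+v_\xi(Q_n)\geq\beta$. This is
the assertion.
\end{proof}

Assume now that $n\geq2$ and $0\in B_1$. By \eqref{eq-derivative},
\begin{equation}\label{eq-sumone}
 \sum_{b\text{ new}}v(b)=1 .
\end{equation}
Let $r$ be the largest valuation of a new point, and set
\[
 q(t)=\prod_{b\text{ new}}\bigl(1-\overline{\varpi_r/b}\;t\bigr)
 \quad\text{and}\quad
 S_j=\sum_{b\in B_{n-1}}e_b\,b^j .
\]

\begin{lemma}\label{lem-leading}
Suppose that $B_{n-1}\subset D(r)$, and let $0<i<u=u_{n-1}$. Then
\[
 v(S_{u-i})\geq n-1+\beta-ir,
\]
with equality if and only if the coefficient of $t^i$ in $1/q(t)$ is
nonzero.
\end{lemma}

\begin{proof}
We have $P(0)=e_0Q_n'(0)$ with $p\nmid e_0$, so $v(P(0))=n+\beta$. By
\eqref{eq-sumone}, $\delta_n(D[r])=ur+1>\beta$. Thus
Lemma~\ref{lem-radius} applies to $D[s]$ for some $s<r$. It follows that
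$P/P(0)$ is a polynomial in $t=T/\varpi_r$ with integral coefficients
and reduction $1$.

Write $Q_n=Q_{n-1}Q_*$ and
\[
 \frac P{Q_n}=\frac{P(0)}{Q_*(0)}\,T^{-u-1}\cdot
 \frac{P}{P(0)}\cdot\frac{T^{u+1}}{Q_{n-1}}\cdot\frac{Q_*(0)}{Q_*}.
\]
Expand in powers of $t$ on an annulus where $v(T)$ is slightly larger
than $r$. The last three factors have integral coefficients, and reduce
to $1$, $1$ and $1/q(t)$ respectively. The constant $P(0)/Q_*(0)$ has
valuation $n-1+\beta$. On the other hand, \eqref{eq-P} shows that the
coefficient of $T^{-j-1}$ on this annulus is $S_j$. Take $j=u-i$.
\end{proof}

The other estimate uses only a character of order $p$. Its proof rests
on the standard approximation of a series by a $p$-th power, as in
\cite{LM} and \cite[Section~5]{OW}.

\begin{lemma}\label{lem-small}
Let $G=\prod_b(1-b/T)^{g_b}$ be a finite product with $g_b\in\Z$ and
$v(b)\geq s$, where $s>0$ is rational. Suppose that $\kappa_1(G)$ is
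unramified at $v_0$. Then
\[
 v\Bigl(\sum_bg_b\,b^j\Bigr)\geq\min\{\alpha,\,1+js\}
 \quad\text{for }j\geq1.
\]
If moreover $s<\beta$ and the coefficient of $T^{-p}$ in $G$ has
valuation $ps$, then $v(\sum_bg_b\,b)=1+s$.
\end{lemma}

\begin{proof}
Put $X=\varpi_s/T$, so that $G\in1+XR[[X]]$. Choose $M$ with
$pMs\geq\alpha$. There is a polynomial $H=1+h_1X+\cdots+h_MX^M$ over $R$
such that $G-H^p$ has no term $X^{pi}$ with $1\leq i\leq M$. Indeed,
these $M$ equations prescribe the elements $\bar h_i^{\,p}$ after
reduction, so Lemma~\ref{lem-lift} applies.

Write $G-H^p=\sum_{j\geq1}d_jT^{-j}$. Then $v(d_j)\geq js$, and
$v(d_j)>\alpha$ whenever $p\mid j$. If the least of the $v(d_j)$ were
smaller than $\alpha$, then (G2) applied to $G/H^p$ would give an
inseparable residue extension. Hence $G\equiv H^p$ modulo
$\varpi_\alpha R[[T^{-1}]]$. Taking logarithmic derivatives gives
\[
 \sum_{j\geq1}\Bigl(\sum_bg_b\,b^j\Bigr)T^{-j}
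 =\frac{T}{G}\frac{dG}{dT}\equiv p\,\frac TH\frac{dH}{dT}
 \pmod{\varpi_\alpha}.
\]
The coefficient of $T^{-j}$ on the right has valuation at least $1+js$.
For $j=1$ it is $-ph_1\varpi_s$. Under the additional hypotheses $h_1$
is a unit and $1+s<\alpha$, which proves the last assertion.
\end{proof}

\section{Adding a level to a Hurwitz tree}\label{sec-adding}

Call a Hurwitz tree of order $p^n$ \emph{separated} if $\omega_n$ is
exact on every disc with $0<\delta_n\leq\beta$. Every tree of order $p$
is separated. The last jump of a separated tree is prime to $p$.

\begin{lemma}\label{lem-add}
Let $\cH'$ be a separated Hurwitz tree of order $p^{n-1}$ with last jump
$u$ and $0\in B_1$. Let $d$ and $N$ be positive integers with
$p\nmid d$, and set $r=1/(dN)$. Suppose that $dN>(p-1)u$, that
$B_{n-1}\subset D(r)$, and that
\begin{equation}\label{eq-hub}
 \frac{dt}{t^{u+1}(1-t^d)^N}
\end{equation}
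is exact. Then $\cH'$ is the truncation of a separated Hurwitz tree
whose new points have valuation $r$ and occupy $d$ residue classes of
$D[r]$, with $N$ points in each.
\end{lemma}

\begin{proof}
The leading terms of \eqref{eq-hub} at $t=1$ and at infinity are exact.
Hence $p\nmid N-1$ and $p\nmid u+dN$. Since $ur<\beta$, there is $r'>r$
with $1+ur+(N-1)(r'-r)=\alpha$. As new points we take
\[
 \zeta\varpi_r+\theta\gamma_\zeta\varpi_{r'},
 \quad\text{where }\zeta^d=1\text{ and }\theta^N=\theta .
\]
The units $\gamma_\zeta$ are chosen below. On $D(r)$ the polynomial
$Q_n/Q_{n-1}$ has valuation $1$ and constant leading coefficient. We can
therefore choose $c_n$ so that
\[
 \delta_n=\delta_{n-1}+1\quad\text{and}\quad\omega_n=-\omega_{n-1}
\]
on every disc in $D(r)$ which meets $B_n$. This is (H1) where
$\delta_{n-1}>\beta$. Where $\delta_{n-1}\leq\beta$, the form $\omega_n$
is exact. We are then in the first case of (H2) if $\delta_{n-1}<\beta$
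and in the last case if $\delta_{n-1}=\beta$, and the condition holds.

On $D[s]$ with $s\leq r$ we have $\delta_n=(u+dN)s$. This lies strictly
between $pus$ and $\alpha$. The form $\omega_n$ is a multiple of
\eqref{eq-hub} for $s=r$ and of $t^{-u-dN-1}dt$ for $s<r$. Both are
exact.

The remaining discs do not meet $B_{n-1}$. On the discs about
$\zeta\varpi_r$ with $r<r_\xi<r'$, we have $\delta_n<\alpha$ and
$\omega_n=C_\zeta t^{-N}dt$. This form is exact, and $C_\zeta$ does not
depend on the units $\gamma$. At $r_\xi=r'$ we have $\delta_n=\alpha$
and
\[
 \omega_n=\frac{C_\zeta\,dt}{t\,(t^{N-1}-\bar\gamma_\zeta^{N-1})}.
\]
Choose $\bar\gamma_\zeta^{N-1}=C_\zeta/(N-1)$. Then $\omega_n$ is the
logarithmic derivative of $1-(\bar\gamma_\zeta/t)^{N-1}$. On smaller
discs $\delta_n=\alpha$ and $\omega_n\in\F_p^\times\,dt/t$. This proves
(H2). We have also seen that $\omega_n$ is exact whenever
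$\delta_n<\alpha$, so the new tree is separated.
\end{proof}

The lemma always applies with $d=1$ and $N$ a large multiple of $p$.
Thus a separated tree extends to every higher order. To obtain trees
which are not realizable, we use the following choices. The integer $i$
is the one to which we shall apply Lemma~\ref{lem-leading}.
\begin{equation}\label{eq-table}
 \begin{array}{l|c|c|c}
 & d & N & i\\ \hline
 p\text{ odd},\ u\not\equiv1\pmod p & 1 & -1\bmod p & 1\\
 p\text{ odd},\ u\equiv1\pmod p & 2 & -1\bmod p & 2\\
 p=2 & 1 & 2\bmod 4 & 2
 \end{array}
\end{equation}
For odd $p$, the form \eqref{eq-hub} is a $p$-th power times
$(t^{-u-1}-t^{d-u-1})\,dt$. It is exact since $p$ divides neither $u$
nor $u-d$. For $p=2$ it is a square times the exact form $t^{-u-1}dt$.
Moreover, for any $y_1,\ldots,y_d\in k^\times$,
\begin{equation}\label{eq-nonzero}
 \text{the coefficient of $t^i$ in }\prod_{l=1}^d(1-y_lt)^{-N}
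 \text{ is nonzero.}
\end{equation}
Indeed, for odd $p$ the product is $\prod_l(1-y_lt)$ modulo $t^p$, and
for $p=2$ it is $1+y_1^2t^2$ modulo $t^4$.

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm-extension}]
Let $\chi'$ realize the truncation of $\cH$. Translate the coordinate so
that the branch point corresponding to $0\in B_1$ is $0$. All branch
points of $\chi'$ then lie in $D(r_c)$. By Lemma~\ref{lem-critical}, the
new points of $\cH$ lie outside $D(r_c)$. Replacing $B_{n-1}$ by the
branch locus of $\chi'$ therefore gives an equivalent tree. Apply
Proposition~\ref{prop-realize} to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-restriction}]
By \eqref{eq-derivative}, the nonzero points of $B_1$ have valuation
$s=\alpha/a$. By Lemma~\ref{lem-critical}, the largest valuation $r$ of
a new point is at most $\beta/a<s$. We have $\chi_1=\kappa_1(G)$ for
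$G=\prod_{b\in B_1}(1-b/T)^{e_b}$. If $j\geq a/p$, then
$1+js\geq\alpha$, so Lemma~\ref{lem-small} gives $v(S_j)\geq\alpha$.
Hence the inequality of Lemma~\ref{lem-leading} is strict for
$1\leq i\leq a-a/p$. The coefficients of $1/q(t)$ in these degrees
vanish, and so do those of $q(t)$. Replacing $\varpi_r$ by $\rho$, or
changing the coordinate on $D$ while fixing $0$, only rescales $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For $n=1$, see Proposition~\ref{prop-realize}. Let $(n,a)=(2,1)$ and
translate so that $0\in B_1$. The other point of $B_1$ has valuation
$\alpha>\beta=r_c$, and $D[r_c]$ contains at least two points of $B_2$.
The truncation is realizable, so the tree is realizable by
Theorem~\ref{thm-extension}.

For the converse, it suffices to give a separated example of order $p^2$
when $a\geq2$, and of order $p^3$ when $a=1$. Indeed, a separated tree
extends to every higher order, and a lift with the tree or the shape of
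the extension has a quotient with the tree or the shape of the example.
Let $\cH_a$ be the tree of order $p$ given by
$Q_1=T(T^a-\varpi_\alpha)$ and $c_1=a$. It is the tree of
$\kappa_1(1-\varpi_\alpha T^{-a})$, and its points are equidistant.

Suppose first that $a\geq2$ and $(p,a)\ne(2,3)$. Extend $\cH_a$ by
Lemma~\ref{lem-add}, using \eqref{eq-table} with $u=a$ and
$dN>(p-1)a$. In the three rows of the table we have $a\geq2$,
$a\geq p+1$ and $a\geq5$ respectively. In each case $i\leq a-a/p$.
Consider a lift of the same shape, with $0\in B_1$. The points of $B_1$
are equidistant. The new points have a common valuation and occupy $d$
residue classes, with $N$ points in each. By \eqref{eq-nonzero}, this
contradicts Theorem~\ref{thm-restriction}. The example in the
introduction is the case $(p,a,d,N)=(3,2,1,5)$.

Suppose next that $a=1$. Extend $\cH_1$ with $(d,N)=(1,2p)$. This gives
a tree of order $p^2$ with last jump $u=2p+1$. Extend it once more using
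\eqref{eq-table}, so that $i=2$. We take $N$ large if $p$ is odd, and
$N=6$ if $p=2$. Let $\chi$ be a good character of the same shape, with
$0\in B_1$. By \eqref{eq-sumone}, applied to $\chi_2$ and to $\chi$, the
points of $B_2\setminus B_1$ have valuation $1/(2p)$ and those of
$B_3\setminus B_2$ have valuation $r=1/(dN)$. Set $j=2p-1$.
Lemma~\ref{lem-leading} and \eqref{eq-nonzero} give
\begin{equation}\label{eq-exactvalue}
 v(S_j)=2+\beta-2r .
\end{equation}

To bound $v(S_j)$ from below, choose $\chi^{\min}$ of order $p^2$ with
quotient $\chi_1$ by Proposition~\ref{prop-minimal}. Its branch points
have valuation at least $\beta$ by Lemma~\ref{lem-critical}. Let $e'_b$
be its Kummer exponents, extended by zero. Let $e''_b$ be $e_b$ for
$b\in B_2$ and zero otherwise. Since the quotients of order $p$ agree,
the numbers $g_b=(e''_b-e'_b)/p$ are integers. For
$G=\prod_b(1-b/T)^{g_b}$, the character $\kappa_1(G)=\chi_2-\chi^{\min}$
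is unramified at $v_0$. We have
\[
 S_j=\sum_be'_b\,b^j+p\sum_bg_b\,b^j .
\]
The first sum has valuation at least $j\beta=2+\beta$. Applying
Lemma~\ref{lem-small} with $s=1/(2p)$ to the second gives
\[
 v(S_j)\geq\min\Bigl\{2+\beta,\ 3-\frac1{2p}\Bigr\}.
\]
For odd $p$ the minimum is $2+\beta$, contrary to \eqref{eq-exactvalue}.
For $p=2$ it is $11/4$, whereas \eqref{eq-exactvalue} gives $8/3$. Thus
this shape does not occur.

It remains to treat $(p,a)=(2,3)$. Choose $y\in k\setminus\F_4$. Let
$B_1$ consist of $0$ and three points $b$ for which $b/\varpi_{2/3}$
reduces to $1$, $y$ and $1+y$. The polynomial
$f=t(t+1)(t+y)(t+1+y)$ has derivative $y(1+y)$. Taking $c_1$ with this
reduction gives $\omega_1=df/f$ on $D[2/3]$, so we obtain a Hurwitz tree
of order $2$. Extend it by Lemma~\ref{lem-add} with $(d,N)=(1,8)$.

Suppose that a good character realizes this tree, with $0\in B_1$
corresponding to $0$. Lemma~\ref{lem-leading} with $i=2$ gives
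$v(S_1)\geq2-2/8=7/4$. On the other hand, expand
$G=\prod_{b\in B_1}(1-b/T)^{e_b}$ in $X=\varpi_{2/3}/T$. The exponents
are odd, so the coefficient of $X^2$ reduces to $1+y+y^2+w^2$ for some
$w\in\F_2+\F_2y$. This is one of
\[
 1+y+y^2,\qquad y+y^2,\qquad 1+y,\qquad y,
\]
and none of these vanishes. The last assertion of Lemma~\ref{lem-small}
gives $v(S_1)=5/3<7/4$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW}
I.~I. Bouw and S.~Wewers.
The local lifting problem for dihedral groups.
\emph{Duke Math. J.} 134 (2006).

\bibitem{BWZ}
I.~I. Bouw, S.~Wewers, and L.~Zapponi.
Deformation data, Belyi maps, and the local lifting problem.
\emph{Trans. Amer. Math. Soc.} 361 (2009).

\bibitem{Brewis}
L.~H. Brewis.
\emph{Ramification theory of the $p$-adic open disc and the lifting
problem}. Thesis, Universit\"at Ulm, 2009.

\bibitem{BrW}
L.~H. Brewis and S.~Wewers.
Artin characters, Hurwitz trees and the lifting problem.
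\emph{Math. Ann.} 345 (2009).

\bibitem{BT}
U.~Brezner and M.~Temkin.
Lifting problem for minimally wild covers of Berkovich curves.
\emph{J. Algebraic Geom.} 29 (2020).

\bibitem{Dang1}
H.~Dang.
Deforming cyclic covers in towers. Preprint, 2020.

\bibitem{Dang2}
H.~Dang.
The Hurwitz tree obstruction for the refined local lifting problem.
Preprint, 2023.

\bibitem{GM1}
B.~Green and M.~Matignon.
Liftings of Galois covers of smooth curves.
\emph{Compositio Math.} 113 (1998).

\bibitem{GM2}
B.~Green and M.~Matignon.
Order $p$ automorphisms of the open disc of a $p$-adic field.
\emph{J. Amer. Math. Soc.} 12 (1999).

\bibitem{Henrio}
Y.~Henrio.
Arbres de Hurwitz et automorphismes d'ordre $p$ des disques et des
couronnes $p$-adiques formels. arXiv:math/0011098, 2000.

\bibitem{Hippold}
M.~Hippold.
Logarithmic Hurwitz spaces in mixed and positive characteristic with
wild ramification. arXiv:2602.16434, 2026.

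\bibitem{KR}
J.~Kalita and A.~Ray.
The local lifting conjecture for dihedral groups of order $2p^n$.
arXiv preprint, November 2026.

\bibitem{Kato}
K.~Kato.
Swan conductors with differential values.
\emph{Adv. Stud. Pure Math.} 12 (1987).

\bibitem{Kedlaya}
K.~S. Kedlaya.
Convergence polygons for connections on nonarchimedean curves.
In \emph{Nonarchimedean and Tropical Geometry}, Springer, 2016.

\bibitem{LM}
C.~Lehr and M.~Matignon.
Wild monodromy and automorphisms of curves.
\emph{Duke Math. J.} 135 (2006).

\bibitem{Obus}
A.~Obus.
Lifting of curves with automorphisms.
In \emph{Open Problems in Arithmetic Algebraic Geometry},
International Press, 2019.

\bibitem{OW}
A.~Obus and S.~Wewers.
Cyclic extensions and the local lifting problem.
\emph{Ann. of Math. (2)} 180 (2014).

\bibitem{Pop}
F.~Pop.
The Oort conjecture on lifting covers of curves.
\emph{Ann. of Math. (2)} 180 (2014).

\bibitem{Wewers}
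S.~Wewers.
Fiercely ramified cyclic extensions of $p$-adic fields with imperfect
residue field. \emph{Manuscripta Math.} 143 (2014).

\end{thebibliography}
\end{document}
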